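\documentclass{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{i}}
\newcommand{\un}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\U}{\mathcal{U}}

\title{Switching between perfect matchings in dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\ell$-switch changes at most $\ell$ edges of a perfect matching. For every $k\ge3$ and all but finitely many $\ell$, we determine asymptotically the minimum codegree which forces all perfect matchings of a $k$-uniform hypergraph on $n$ vertices to be connected by $\ell$-switches. It is $2n/3$ for $\ell=2$, it is $n/2$ for $\ell=3$, and it is $n/k$ for all $\ell\ge\ell_0(k)$. The last value lies well below the codegree needed to guarantee a perfect matching.
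\end{abstract}

\section{Introduction}

Once a degree condition is known to force a spanning structure, one may ask whether all copies of that structure can be reached from one another by local changes. This is the first requirement for sampling them with a local Markov chain. For perfect matchings in graphs the question was answered, up to additive constants, by Kang and Legrand-Duchesne~\cite{KL}. In this paper we treat uniform hypergraphs. We find the threshold for the two smallest kinds of change, and we show that larger changes behave quite differently from the graph case. To our knowledge no such threshold was previously known in any uniformity $k\ge3$.

Let $H$ be a $k$-uniform hypergraph, or \emph{$k$-graph}. For a set $S$ of $k-1$ vertices, $N(S)$ is the set of vertices which form an edge with $S$. The \emph{minimum codegree} $\delta(H)$ is the least value of $|N(S)|$. An \emph{$\ell$-switch} replaces at most $\ell$ edges of a matching by disjoint edges of $H$ which cover the same vertices. Two matchings are \emph{$\ell$-equivalent} if some sequence of $\ell$-switches turns one into the other.

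\begin{theorem}[Main result]\label{thm:main}
For every $k\ge3$ there is an integer $\ell_0=\ell_0(k)$ with the following property. Let $(\ell,\theta)$ be one of the pairs
\begin{equation}\label{eq:pairs}
(2,\,2/3),\qquad (3,\,1/2),\qquad (\ell_0,\,1/k),
\end{equation}
and let $\eps>0$. Then there are $K$ and $n_0$ such that, in every $k$-graph $H$ on $n\ge n_0$ vertices with $\delta(H)\ge(\theta+\eps)n$, any two perfect matchings are joined by a sequence of at most $Kn$ $\ell$-switches.
\end{theorem}

Note that $\ell_0$ does not depend on $\eps$. In the third case $H$ may have no perfect matching, and then there is nothing to prove. All three values of $\theta$ are best possible, and $1/k$ cannot be lowered by allowing switches of any larger constant size.

\begin{proposition}\label{prop:lower}
Fix $k\ge3$ and $\ell\ge2$. For every large multiple $n$ of $k$ there is a $k$-graph $H$ on $n$ vertices with $\delta(H)\ge\max\{1/k,\,2/(\ell+1)\}\,n-O(1)$ which has two perfect matchings that are not $\ell$-equivalent.
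\end{proposition}

\begin{proof}
Put $m=\ell+1$. For the bound $2n/m$, partition the vertices into a family $M$ of ordered $k$-sets and label them with elements of $\mathbb Z_m$. Let each of the $m^{k-1}$ zero-sum sequences in $\mathbb Z_m^k$ label $\lfloor n/(km^{k-1})\rfloor$ members of $M$, and give the remaining vertices label $0$. Every label is used $n/m+O(1)$ times. Let the edges of $H$ be the $k$-sets whose labels sum to $0$ or $1$, so $\delta(H)\ge2n/m-O(1)$. An $\ell$-switch preserves the number of edges of sum $1$ modulo $m$, and changes this number by less than $m$, so it preserves the number exactly. The perfect matching $M$ has no edge of sum $1$. On the other hand, if we take $m$ edges of $M$ whose last vertices have labels $0,1,\dots,m-1$ and shift these vertices cyclically, then we obtain a perfect matching with $m$ edges of sum $1$.

For the bound $n/k$, take disjoint $(k-1)$-sets $S_i$ and further vertices $u_i$, for $i\in\mathbb Z_m$, and a set $A$ of $n/k-m$ other vertices. Let the edges of $H$ be all $k$-sets meeting $A$, together with the sets $S_i\cup\{u_i\}$ and $S_i\cup\{u_{i+1}\}$. Then $\delta(H)\ge|A|$. A perfect matching has at least $m$ edges avoiding $A$, so it contains either all the edges $S_i\cup\{u_i\}$ or all the edges $S_i\cup\{u_{i+1}\}$. Both possibilities occur, and no $\ell$-switch leads from one to the other.
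\end{proof}

So the threshold for $\ell$-equivalence is $\bigl(\max\{1/k,\,2/(\ell+1)\}+o(1)\bigr)n$ for $\ell\in\{2,3\}$ and for all $\ell\ge\ell_0$. We do not determine it for $4\le\ell<\ell_0$, where our results place it between this value and $(1/2+o(1))n$.

Codegree is the only type of minimum degree for which $2$-switches have a non-trivial threshold. Indeed, fix a perfect matching $M$ of the complete $k$-graph, and delete every other edge which lies in the union of two edges of $M$. Each set of at most $k-2$ vertices loses only a vanishing proportion of its edges, but no $2$-switch alters $M$.

\subsection{Perfect matchings in dense hypergraphs}

R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} determined, for large $n$, the exact minimum codegree which forces a perfect matching in a $k$-graph. It is $n/2-O(1)$, and the extremal examples are parity obstructions. They also showed that codegree $n/k$ is enough for a matching which misses only a bounded number of vertices. Keevash and Mycroft~\cite{KM} explained this gap by identifying two kinds of obstruction. Space barriers disappear above codegree $n/k$, while divisibility barriers persist up to $n/2$. Keevash, Knox and Mycroft~\cite{KKM} and Han~\cite{Han} used lattices to describe the divisibility barriers, and so decided in polynomial time whether a $k$-graph in this range has a perfect matching.

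The third case of Theorem~\ref{thm:main} covers the same range. It shows that a divisibility barrier may exclude perfect matchings altogether, but cannot separate them from one another under switches of size $\ell_0$.

\subsection{Switching}

The Markov chain generated by $2$-switches in bipartite graphs was introduced by Diaconis, Graham and Holmes~\cite{DGH}, and was studied for hereditary classes by Dyer, Jerrum and M\"uller~\cite{DJM}. Kleer, Patel and Stroh~\cite{KPS} considered switches of Hamilton cycles under minimum degree conditions. Hajebi and Haxell~\cite{HH} reconfigure matchings which saturate one side of a bipartite hypergraph, under a condition of a different kind.

The closest earlier work is that of Kang and Legrand-Duchesne~\cite{KL}. They proved that all perfect matchings of an $n$-vertex graph $G$ are $2$-equivalent if $\delta(G)\ge\lfloor2n/3\rfloor+1$, and $3$-equivalent if $\delta(G)\ge n/2+2$. They also showed that these bounds are tight up to additive constants, and that the threshold stays at $n/2-O(1)$ for every fixed $\ell\ge3$. Thus the first two constants in Theorem~\ref{thm:main} are the same as for graphs. The third shows that, for $k\ge3$, larger switches bring the threshold strictly below the one for existence. We use the bipartite version of their theorem in Section~\ref{sec:parking}.

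\subsection{Proof strategy}

In a graph, two perfect matchings differ on a union of alternating cycles, which can be treated one at a time. Hypergraphs have no such decomposition. We instead move the edges of the target matching into the current matching in random batches, until only boundedly many are missing. We then remove the remaining difference with the help of an auxiliary structure which is installed elsewhere in the matching.

From now on $k\ge3$ is fixed, $(\ell,\theta)$ is one of the pairs in~\eqref{eq:pairs}, and a \emph{switch} means an $\ell$-switch. We take
\[
\ell_0:=\max\{3k^{k+3},\ 2k^5(2a+1)\},
\]
where $a=a(k)$ is the constant from Lemma~\ref{lem:absorber}. Put $C:=1$ if $\ell\in\{2,3\}$, and $C:=k^{k+4}$ if $\ell=\ell_0$.

\begin{lemma}[Insertion lemma]\label{lem:insert}
Suppose that $1/n\ll1/K\ll\eps,1/k$. Let $H$ be a $k$-graph on $n$ vertices with $\delta(H)\ge(\theta+\eps)n$, let $M$ be a perfect matching in $H$, and let $E$ be a matching in $H$ with at least $C$ edges. Then at most $K$ switches turn $M$ into a perfect matching which contains an edge of $E$.
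\end{lemma}

We prove this for $\ell\in\{2,3\}$ in Section~\ref{sec:small}, and for $\ell=\ell_0$ in Section~\ref{sec:large}. In the latter case we cannot take $C=1$, since a given edge may lie in no perfect matching. We always use the lemma in the following form.

\begin{corollary}\label{cor:insert}
Suppose that $1/n\ll1/K\ll\eps,1/k$, and let $H$ and $M$ be as in Lemma~\ref{lem:insert}. If $E$ is a matching in $H$ with $|V(E)|\le\eps n/2$, then at most $K|E|$ switches turn $M$ into a perfect matching which contains all but fewer than $C$ edges of $E$.
\end{corollary}

\begin{proof}
Delete the vertices of those edges of $E$ which lie in the current matching. What remains has minimum codegree at least $(\theta+\eps/2)n$. If at least $C$ edges of $E$ remain, apply Lemma~\ref{lem:insert} to them with $\eps/2$ in place of $\eps$, and repeat.
\end{proof}

The second ingredient deals with a bounded difference. It is proved for $\ell\in\{2,3\}$ in Section~\ref{sec:parking}, and for $\ell=\ell_0$ in Section~\ref{sec:absorbing}.

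\begin{lemma}[Local lemma]\label{lem:local}
Suppose that $1/n\ll1/K\ll1/t,\eps,1/k$, and let $H$ be a $k$-graph on $n$ vertices with $\delta(H)\ge(\theta+\eps)n$. Then any perfect matchings $M$ and $M'$ of $H$ with $|M\setminus M'|\le t$ are joined by at most $K$ switches.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps$ is small. Put $\gamma=\eps/8$, and choose $t$ with $1/n\ll1/t\ll\eps,1/k$. Let $M$ and $M'$ be perfect matchings. We construct sets $V(H)=V_0\supset V_1\supset\cdots$, each a union of edges of $M'$, and perfect matchings $M=M_0,M_1,\dots$, such that $M_i$ contains every edge of $M'$ outside $V_i$. Write $n_i=|V_i|$ and $\alpha_i=\delta(H[V_i])/n_i$.

Suppose that $n_i>kt$ and $\alpha_i\ge\theta+\eps/2$. Form $E$ by keeping each edge of $M'$ inside $V_i$ independently with probability $\gamma$. By Hoeffding's inequality and a union bound, we may fix an outcome in which $|V(E)|$ is within $n_i^{2/3}$ of $\gamma n_i$, and every $(k-1)$-subset of $V_i$ has at least $(1-\gamma)\alpha_in_i-n_i^{2/3}$ neighbours in $V_i\setminus V(E)$. Apply Corollary~\ref{cor:insert} in $H[V_i]$, with $\eps/2$ in place of $\eps$. After $O(n_i)$ switches we obtain a perfect matching $M_{i+1}$ which contains all but fewer than $C$ edges of $E$. Let $V_{i+1}=V_i\setminus V(E\cap M_{i+1})$. Then $n_{i+1}\le(1-\gamma)n_i+2n_i^{2/3}$, and hence
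\[
n_{i+1}\le(1-\gamma/2)n_i\qquad\text{and}\qquad\alpha_{i+1}\ge\alpha_i-n_i^{-1/4}.
\]
The total loss in $\alpha_i$ is at most $(kt)^{-1/4}\sum_{j\ge0}(1-\gamma/2)^{j/4}\le\eps/2$. So the process continues until $n_i\le kt$, and it uses $O(\sum_in_i)=O(n)$ switches. At that point $|M_i\setminus M'|\le t$, and Lemma~\ref{lem:local}, applied in $H$, completes the proof.
\end{proof}

\subsection{Notation}

We write $[r]=\{1,\dots,r\}$. A hierarchy $x\ll y$ means that the statement holds whenever $x$ is sufficiently small in terms of $y$; longer hierarchies are read from right to left. We abbreviate $S\cup\{x\}$ to $S+x$ and $S\setminus\{x\}$ to $S-x$. A matching is identified with its set of edges, and $V(M)$ is the set of vertices which it covers. When a perfect matching $M$ has been fixed, $e_u$ denotes the edge of $M$ containing the vertex $u$, and $S_u:=e_u-u$.

\section{Insertion with small switches}\label{sec:small}

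Throughout this section and the next, $(\ell,\theta)$ is $(2,2/3)$ or $(3,1/2)$. We insert an edge by changing one vertex at a time, along a sequence supplied by the following simple fact.

\begin{lemma}\label{lem:walk}
Let $G$ be a $k$-graph with $\delta(G)>|V(G)|/2$. Then one can pass from any edge $f$ to any edge $f'$ in at most $2k$ steps, each of which replaces one vertex of the current edge and yields an edge of $G$.
\end{lemma}

\begin{proof}
If $|f\setminus f'|\le1$ then at most one step is needed. Otherwise choose distinct $v,w\in f\setminus f'$ and $x\in f'\setminus f$. The sets $f-v$ and $f-v-w+x$ have a common neighbour $y$. Passing from $f$ to $f-v+y$ and then to $f-v-w+x+y$ takes at most two steps and increases the intersection with $f'$.
\end{proof}

The main point is that each such step can be carried out by switches. This is not immediate, since the displaced vertex need not form an edge with any set $S_z$.

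\begin{lemma}\label{lem:replace}
Suppose that $1/n\ll\eps,1/k$, and put $J=\lceil2/\eps\rceil+2$. Let $M$ be a perfect matching in a $k$-graph $H$ on $n$ vertices with $\delta(H)\ge(\theta+\eps)n$. For every vertex $u$ and every $y\in N(S_u)$, at most $J$ switches turn $M$ into a perfect matching containing $S_u+y$.
\end{lemma}

\begin{proof}
Say that a sequence of switches \emph{preserves} a set $X\subseteq M$ if none of them removes an edge of $X$. For $0\le j\le J$, let $P_j(u)$ be the set of vertices $y\in N(S_u)-u$ with the following property: for every $X\subseteq M\setminus\{e_u,e_y\}$ with $|X|\le2(J-j)$, some sequence of at most $j$ switches preserves $X$ and turns $M$ into a matching containing $S_u+y$. Fix a permutation $\sigma$ of $V(H)$ which acts as a $k$-cycle on each edge of $M$, and define
\[
U_j=\{u:|P_j(u)|<(1-\theta)n\},\qquad
Z_j(u)=\{z:\sigma(z)\in U_j\text{ and }u\notin N(S_z)\}.
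\]

\medskip\noindent\emph{Claim.} Let $z\notin Z_j(u)$, and let $X\subseteq M\setminus\{e_z\}$ satisfy $e_u\in X$ and $|X|\le2(J-j)$. Then some sequence of at most $j$ switches preserves $X$ and turns $M$ into a matching with an edge $f\ni z$ such that $f-z+u\in E(H)$.

\medskip
If $u\in N(S_z)$ then we take $f=e_z$. Otherwise $v:=\sigma(z)$ is not in $U_j$. The set $S:=e_z-v-z+u$ has size $k-1$, and
\[
|P_j(v)\cap N(S)|\ge(1-\theta)n+(\theta+\eps)n-n=\eps n.
\]
Choose $y$ in this intersection and outside $V(X)$. By the definition of $P_j(v)$ we can create the edge $f:=S_v+y$ while preserving $X$. It contains $z$, and $f-z+u=S+y$ is an edge. This proves the claim.

Now let $j<J$. We show that
\begin{enumerate}[(a)]
\item if $\ell=2$, then $P_{j+1}(u)\supseteq N(S_u)\setminus(Z_j(u)+u)$;
\item if $\ell=3$ and $|Z_j(u)|<n/2$, then $P_{j+1}(u)=N(S_u)-u$.
\end{enumerate}
Let $y\in N(S_u)-u$, so $e_y\ne e_u$, and let $X\subseteq M\setminus\{e_u,e_y\}$ have size at most $2(J-j-1)$. For~(a), suppose that $y\notin Z_j(u)$. Apply the claim with $z=y$ and with $X\cup\{e_u\}$ in place of $X$, and then replace $e_u$ and $f$ by $S_u+y$ and $f-y+u$. For~(b), note that $|N(S_y)\setminus Z_j(u)|\ge\eps n$, so we may choose $z$ in this set and outside $V(X)\cup e_u\cup e_y$. Apply the claim with $X\cup\{e_u,e_y\}$ in place of $X$, and then replace $e_u$, $e_y$ and $f$ by $S_u+y$, $S_y+z$ and $f-z+u$. In both cases we have used at most $j+1$ switches and preserved $X$, as required.

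For either value of $\ell$, it follows from (a) and (b) that
\begin{equation}\label{eq:flex}
|Z_j(u)|<(1-\theta)n\quad\Longrightarrow\quad u\notin U_{j+1}.
\end{equation}
Count the pairs $(u,z)$ with $u\in U_{j+1}$ and $z\in Z_j(u)$. By~\eqref{eq:flex}, each $u\in U_{j+1}$ lies in at least $(1-\theta)n$ such pairs. There are at most $|U_j|$ possibilities for $z$, and each lies in at most $n-|N(S_z)|\le(1-\theta-\eps)n$ pairs. Hence $|U_{j+1}|\le(1-\eps)|U_j|$.

It follows that $|Z_{J-2}(u)|\le|U_{J-2}|\le e^{-2}n<(1-\theta)n$ for every $u$. By~\eqref{eq:flex} the set $U_{J-1}$ is empty, and therefore so is every set $Z_{J-1}(u)$. One more application of (a) or (b) gives $P_J(u)=N(S_u)-u$ for every $u$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:insert} for $\ell\in\{2,3\}$]
By Lemma~\ref{lem:walk} we can pass from an edge of $M$ to an edge of $E$ by at most $2k$ single-vertex replacements. Carry these out in turn, applying Lemma~\ref{lem:replace} to the current perfect matching each time. This takes at most $2kJ$ switches.
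\end{proof}

\section{Parking}\label{sec:parking}

To rearrange a bounded part of a matching, we set up a supply of $(k-1)$-sets at which displaced vertices can wait. The next theorem shows that it does not matter which vertex waits where.

\begin{theorem}[Kang and Legrand-Duchesne~\cite{KL}]\label{thm:KL}
Let $G$ be a bipartite graph with both vertex classes of size $q$. If $\delta(G)>2q/3$ then all perfect matchings of $G$ are $2$-equivalent. If $\delta(G)>q/2$ then they are all $3$-equivalent.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:local} for $\ell\in\{2,3\}$]
Write $A=M\setminus M'$, $A'=M'\setminus M$, $R=M\cap M'$ and $W=V(A)=V(A')$, and let $s=|A|\le t$. Choose $q$ with $1/K\ll1/q\ll1/t,\eps,1/k$. We claim that there are $(k-1)$-sets $T_1,\dots,T_q$ and a $q$-set $Y$, disjoint from each other and from $W$, such that the following hold with $D:=W\cup Y$.
\begin{enumerate}[(i)]
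\item Each $T_i$, and each $(k-1)$-subset of $D$, has at least $(\theta+\eps/2)q$ neighbours in $Y$.
\item Each vertex of $D$ lies in $N(T_i)$ for at least $(\theta+\eps/2)q$ values of $i$.
\end{enumerate}
Indeed, choose the $kq$ vertices of these sets independently and uniformly at random. As $n$ is large, with probability close to one they are distinct and avoid $W$. A random vertex forms an edge with a given $(k-1)$-set with probability at least $\theta+\eps$. A given vertex forms an edge with $k-1$ random vertices with probability at least $\theta+\eps-o(1)$. The number of requirements in (i) and (ii) is polynomial in $q$. For each of them, condition on the at most $k-1$ random vertices which specify it; Hoeffding's inequality then shows that it fails with probability exponentially small in $q$. This proves the claim.

Let $B$ be a matching of size $s$ in $H[D]$. Let $G_B$ be the bipartite graph between $[q]$ and the $q$-set $D\setminus V(B)$ in which $i$ is adjacent to $y$ when $y\in N(T_i)$. By (i) and (ii) we have
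\[
\delta(G_B)\ge(\theta+\eps/2)q-kt>\theta q+1.
\]
A \emph{completion} of $B$ is a matching $B\cup\{T_i+y_i:i\in[q]\}$, where the pairs $iy_i$ form a perfect matching of $G_B$. By Hall's theorem every edge of $G_B$ lies in a perfect matching. By Theorem~\ref{thm:KL} all completions of $B$ are $\ell$-equivalent.

Suppose that $B'$ is obtained from $B$ by replacing an edge $S+u$ with an edge $S+y$, where $y\in D\setminus V(B)$. As $\theta\ge1/2$, property (ii) gives an $i$ with $u,y\in N(T_i)$. Take a completion of $B$ which contains $T_i+y$. Replacing $S+u$ and $T_i+y$ by $S+y$ and $T_i+u$ gives a completion of $B'$. So the completions of $B$ and of $B'$ are all $\ell$-equivalent.

By (i) we can greedily choose a matching $A^*$ of size $s$ in $H[Y]$. We turn $A$ into $A^*$ one edge at a time, by replacements of the above kind. When an edge $f\in A$ is to be turned into $f^*\in A^*$, delete from $H[D]$ the vertices of the other $s-1$ current edges. The remaining $k$-graph contains $f$ and $f^*$, has $q+k$ vertices, and has minimum codegree at least $(1/2+\eps/2)q-kt>(q+k)/2$. So Lemma~\ref{lem:walk} supplies the required replacements. The same argument applies to $A'$. Hence the completions of $A$ and of $A'$ are all $\ell$-equivalent.

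Since $G_A=G_{A'}$, there is a matching $Z$ of size $q$ such that $A\cup Z$ and $A'\cup Z$ are completions. They cover at most $k(q+t)$ vertices, so a shortest sequence of switches between them has length bounded in terms of $k$, $q$ and $t$. Finally, apply Corollary~\ref{cor:insert} in $H-W$, with $\eps/2$ in place of $\eps$. As $C=1$, boundedly many switches turn $R$ into a perfect matching $R^*$ of $H-W$ with $Z\subseteq R^*$. Switches are reversible, so we can pass along
\[
M=A\cup R\ \longrightarrow\ A\cup R^*\ \longrightarrow\ A'\cup R^*\ \longrightarrow\ A'\cup R=M'.\qedhere
\]
\end{proof}

\section{Insertion with large switches}\label{sec:large}

We now turn to the pair $(\ell_0,1/k)$. An attempt to insert an edge leaves some vertices uncovered, and a divisibility barrier may make it impossible to cover them again. We therefore make many attempts at once, and arrange that the vertices left over by each attempt can be covered with vertices set aside by another. A directed cycle of attempts then gives a switch. The step which keeps the number of leftover vertices small is the augmentation used by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} to find near-perfect matchings.

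\begin{proof}[Proof of Lemma~\ref{lem:insert} for $\ell=\ell_0$]
Put $r=k^{k+2}$, so that $C=k^2r$. We show that a single $3kr$-switch suffices. Each edge of $E$ meets a common edge of $M$ with at most $k(k-1)$ other edges of $E$. So we can choose $f_1,\dots,f_r\in E$ such that no edge of $M$ meets two of them. Let $F_i$ be the set of edges of $M$ which meet $f_i$, so $|F_i|\le k$.

Distribute the other edges of $M$ independently and uniformly among classes $M_{i,s}$, where $i\in[r]$ and $0\le s\le k$. By Hoeffding's inequality we may fix an outcome in which every class has at least $n/(4k^2r)$ edges, and
\begin{equation}\label{eq:classes}
|N(S)\cap V(M_{i,s})|\ge(1/k+\eps/2)\,|V(M_{i,s})|
\end{equation}
for all $i$ and $s$ and every $(k-1)$-set $S$. For $i\in[r]$ and $s\in[k]$, choose $y_{i,s}\in V(M_{i,s})$ independently and uniformly at random, and let $Y_i=\{y_{i,1},\dots,y_{i,k}\}$.

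\medskip\noindent\emph{Claim.} For each $i\in[r]$ there is a set $Q_i\subseteq M$, consisting of $F_i$, the $k$ edges meeting $Y_i$, and fewer than $k$ edges of $M_{i,0}$, such that $V(Q_i)\setminus Y_i$ can be partitioned into $f_i$, some further edges of $H$, and $k$ sets $T_{i,1},\dots,T_{i,k}$ of size $k-1$.

\medskip
Initially let $Q_i$ consist of $F_i$ and the edges meeting $Y_i$, and let $U=V(Q_i)\setminus(Y_i\cup f_i)$. Then $|U|=k(k-1)+k(|F_i|-1)$. While $|U|>k(k-1)$, choose $k$ disjoint $(k-1)$-subsets of $U$. Fewer than $k$ edges of $M_{i,0}$ have been used, so by~\eqref{eq:classes} each chosen set has more than $|M_{i,0}|$ neighbours in the unused edges of $M_{i,0}$. Hence for some unused edge $g$ there are more than $k$ pairs $(T,x)$ in which $T$ is a chosen set and $x\in g\cap N(T)$. These pairs do not all share a set or all share a vertex, so two of them, $(T,x)$ and $(T',x')$, have $T\ne T'$ and $x\ne x'$. Add $g$ to $Q_i$, put the edges $T+x$ and $T'+x'$ into the partition, and replace $U$ by $(U\setminus(T\cup T'))\cup(g-x-x')$. This decreases $|U|$ by exactly $k$. After $|F_i|-1$ steps we have $|U|=k(k-1)$, and we split $U$ into the sets $T_{i,s}$. This proves the claim.

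We make the choices in the claim by a fixed rule, so that the sets $T_{i,s}$ depend only on $Y_i$. Define a digraph on $[r]$ with an arc from $i$ to $j\ne i$ if $y_{j,s}\in N(T_{i,s})$ for every $s\in[k]$. Conditional on $Y_i$, the $r-1$ possible arcs leaving $i$ appear independently, and by~\eqref{eq:classes} each has probability at least $k^{-k}$. So the probability that some $i$ has no out-neighbour is at most
\[
r(1-k^{-k})^{r-1}\le k^{k+2}e^{1-k^2}<1.
\]
Fix an outcome in which every $i$ has an out-neighbour. The digraph then contains a directed cycle.

The sets $Q_i$ are disjoint and have at most $3k$ edges each. For every arc $ij$ of the cycle, remove $Q_i$ from $M$, and add $f_i$, the further edges given by the claim, and the edges $T_{i,s}+y_{j,s}$ for $s\in[k]$. The new edges cover every uncovered vertex exactly once. So this is a $3kr$-switch, and the resulting perfect matching contains an edge of $E$.
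\end{proof}

\section{Absorbing}\label{sec:absorbing}

It remains to prove the local lemma for $\ell=\ell_0$. We use the lattice-based absorbing method of Han~\cite{Han}, which builds on work of Lo and Markstr\"om~\cite{LM} and of Keevash and Mycroft~\cite{KM}. Vertices $u$ and $v$ of an $n$-vertex $k$-graph $H$ are \emph{$(\eta,p)$-linked} if there are at least $\eta n^{pk-1}$ sets $S$ of size $pk-1$ such that both $H[S+u]$ and $H[S+v]$ have perfect matchings. We need the following result, stated here for perfect matchings only.

\begin{theorem}[Han and Treglown~{\cite[Lemma 6.3]{HT}}]\label{thm:HT}
Suppose that $1/n\ll\eta\ll\alpha\ll\beta,1/c,1/k$, where $c\ge2$ is an integer. Let $H$ be a $k$-graph on $n$ vertices in which every vertex is $(\alpha,1)$-linked to at least $\beta n$ others, and any $c+1$ vertices include two which are $(\alpha,1)$-linked. Then $V(H)$ can be partitioned into at most $c$ parts, each of size at least $(\beta-\alpha)n$, such that any two vertices in the same part are $(\eta,2^{c-1})$-linked.
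\end{theorem}

An \emph{absorber} for a set $U\subseteq V(H)$ is a matching $Z$ disjoint from $U$ such that $H[U\cup V(Z)]$ has a perfect matching. The next lemma is a variant of arguments in~\cite{Han,KKM}. We prove it in full because we need the size of the absorbers to depend only on $k$.

\begin{lemma}\label{lem:absorber}
For every $k\ge3$ there is $a=a(k)$ such that the following holds whenever $1/n\ll1/b,1/k$. Let $H$ be a $k$-graph on $n$ vertices with $\delta(H)\ge n/k$. Then there are an abelian group $\Gamma$ of order at most $k^2$, and a map $\rho$ from the vertex sets of size divisible by $k$ to $\Gamma$, such that
\begin{enumerate}[(i)]
\item $\rho(U\cup U')=\rho(U)+\rho(U')$ whenever $U$ and $U'$ are disjoint;
\item if $|U|\le k^3$ and $\rho(U)=0$, then for every set $X$ of at most $b$ vertices there is an absorber for $U$ which avoids $X$ and has at most $a$ edges.
\end{enumerate}
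\end{lemma}

\begin{proof}
For a vertex $v$, let $L_v$ be the family of $(k-1)$-sets $S$ with $v\in N(S)$. The codegree condition gives $|L_v|\ge\frac1k\binom n{k-1}$. By inclusion--exclusion, any $k+1$ vertices therefore include two, $u$ and $v$, with $|L_u\cap L_v|\ge k^{-3}\binom n{k-1}$. Also, for each $u$ we have
\[
\sum_v|L_u\cap L_v|=\sum_{S\in L_u}|N(S)|\ge|L_u|\,n/k,
\]
so at least $n/(2k)$ vertices $v$ satisfy $|L_u\cap L_v|\ge|L_u|/(2k)$. Hence Theorem~\ref{thm:HT} applies with $c=k$, $\beta=1/(3k)$ and $\eta\ll\alpha\ll1/k$. We obtain parts $V_1,\dots,V_d$, where $d\le k$, each of size at least $n/(4k)$.

For a set $U$, write $\ind(U)=(|U\cap V_1|,\dots,|U\cap V_d|)$, and let $\un_1,\dots,\un_d$ be the unit vectors of $\mathbb Z^d$. Fix $\mu\ll1/k$. Call a vector \emph{robust} if it equals $\ind(e)$ for at least $\mu n^k$ edges $e$, and let $\Lambda$ be the subgroup of $\mathbb Z^d$ generated by the robust vectors. Since the parts and the codegrees have linear size, we have the following property.
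\begin{equation}\label{eq:full}
\text{If $\vv\in\mathbb Z_{\ge0}^d$ has coordinate sum $k-1$, then $\vv+\un_x$ is robust for some $x\in[d]$.}
\end{equation}
Let $\Gamma$ be the group of vectors with coordinate sum divisible by $k$, taken modulo $\Lambda$, and let $\rho(U)=\ind(U)+\Lambda$. Then (i) holds.

Given $i,i',j,j'\in[d]$, use~\eqref{eq:full} to find $x$ and $y$ for which $(k-3)\un_1+\un_i+\un_j+\un_x$ and $(k-3)\un_1+\un_{i'}+\un_{j'}+\un_y$ are robust. Subtracting gives
\[
(\un_i-\un_{i'})+(\un_j-\un_{j'})\equiv\un_y-\un_x\pmod\Lambda.
\]
So the cosets of the vectors $\un_i-\un_{i'}$ form a subgroup of $\Gamma$, which contains the coset of every vector with coordinate sum zero. Every element of $\Gamma$ is such a coset, as we may subtract a multiple of a robust vector. Thus $|\Gamma|\le d^2\le k^2$.

Now let $U$ be as in (ii). Since $\ind(U)\in\Lambda$, we can write $\ind(U)+\sum_j\vv_j=\sum_j\vv'_j$, where all the $\vv_j$ and $\vv_j'$ are robust. The number of terms can be bounded in terms of $k$ alone, because there are only boundedly many possibilities for $d$, for the set of robust vectors and for $\ind(U)$. Greedily choose a matching $Z_1$ with one edge for each $\vv_j$, and a matching $Z_2$ with one edge for each $\vv_j'$, disjoint from each other and from $U\cup X$. There is then a bijection $x\mapsto x'$ from $U\cup V(Z_1)$ to $V(Z_2)$ such that $x$ and $x'$ always lie in the same part. For each $x$, greedily choose a set $C_x$ of size $2^{k-1}k-1$, avoiding $U\cup X$ and all earlier choices, such that $H[C_x+x]$ and $H[C_x+x']$ have perfect matchings.

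Let $Z$ consist of $Z_1$ and a perfect matching of each $H[C_x+x']$. Then $Z_2$, together with a perfect matching of each $H[C_x+x]$, covers exactly $U\cup V(Z)$. So $Z$ is an absorber for $U$, and its size is bounded in terms of $k$.
\end{proof}

Once an absorber for $U$ lies in the matching, we may treat $U$ as though it were an edge. This reduces the local lemma to a simple statement about zero-sum sets.

\begin{proof}[Proof of Lemma~\ref{lem:local} for $\ell=\ell_0$]
As before, write $A=M\setminus M'$, $A'=M'\setminus M$, $R=M\cap M'$ and $W=V(A)$. Apply Lemma~\ref{lem:absorber} with $b$ large in terms of $k$ and $t$. A \emph{block} is a non-empty set $U\subseteq W$, of size divisible by $k$, with $|U|\le k^3$ and $\rho(U)=0$.

Any $k^2$ elements of $\Gamma$ have a non-empty subsequence with sum zero, by the pigeonhole principle applied to partial sums. So from any family of disjoint $k$-subsets of $W$ we can repeatedly remove subfamilies whose unions are blocks, until fewer than $k^2$ sets remain. In particular, every subset of $W$ with size divisible by $k$ and with $\rho$-value zero can be partitioned into blocks.

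There are at most $2^{kt}$ blocks. For each of them choose $C$ absorbers with at most $a$ edges each, so that all the absorbers are disjoint from each other and from $W$. Apply Corollary~\ref{cor:insert} in $H-W$ to their union, with $\eps/2$ in place of $\eps$. Boundedly many switches turn $R$ into a perfect matching $R^*$ of $H-W$ which misses fewer than $C$ of these edges. So each block $U$ has one of its absorbers $Z_U$ contained in $R^*$. Fix a perfect matching $Z_U^+$ of $H[U\cup V(Z_U)]$. As in Section~\ref{sec:parking}, it suffices to join $A\cup R^*$ to $A'\cup R^*$ by boundedly many switches.

A \emph{state} is a pair $(B,\U)$, where $B$ is a matching in $H[W]$ and $\U$ is a partition of $W\setminus V(B)$ into blocks. It determines the perfect matching
\[
B\ \cup\ \Bigl(R^*\setminus\bigcup_{U\in\U}Z_U\Bigr)\ \cup\ \bigcup_{U\in\U}Z_U^+ .
\]
A \emph{move} takes some edges and blocks of a state whose union $Y$ has size at most $2k^6$, and repartitions $Y$ into edges and blocks. At most $4k^5$ blocks are removed or created, and the perfect matching changes only on $Y$ and on the absorbers of these blocks. So a move changes at most $2k^5+4k^5a\le\ell_0$ edges, and is a switch. The number of states is bounded in terms of $k$ and $t$. It therefore suffices to join $(A,\emptyset)$ to $(A',\emptyset)$ by moves.

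By repeatedly turning at most $k^2$ edges into a block, we move from $(A,\emptyset)$ to a state $(B,\U)$ with $|B|<k^2$. In the same way we move from $(A',\emptyset)$ to a state $(B',\U')$ with $|B'|<k^2$. Note that $\rho(V(B))=\rho(W)=\rho(V(B'))$.

Let $Y$ be the union of $V(B)$ and the blocks of $\U$ which meet $V(B')$. Then $V(B')\subseteq Y$ and $|Y|\le k^3+k^6$, and $\rho(Y\setminus V(B'))=\rho(V(B))-\rho(V(B'))=0$. So one move repartitions $Y$ into $B'$ and some blocks.

Finally, take the blocks $U\in\U'$ in turn. Let $Y$ now be the union of the current blocks which meet $U$; none of these is a block of $\U'$ treated earlier. Then $U\subseteq Y$ and $|Y|\le k^6$, and $\rho(Y\setminus U)=0$. So one move repartitions $Y$ into $U$ and some other blocks. When every block of $\U'$ has been treated we have reached $(B',\U')$, which completes the proof.
\end{proof}

We end with a remark on the remaining values $4\le\ell<\ell_0$. We conjecture that Proposition~\ref{prop:lower} gives the threshold for these too. For $3$-graphs the thresholds for $\ell=2,3,4,\dots$ would then be $2/3,\,1/2,\,2/5,\,1/3,\,1/3,\dots$ times $n$. The proof of Lemma~\ref{lem:replace} rests on exchanging vertices around short cycles of the digraph with an arc from $y$ to $u$ whenever $y\in N(S_u)$. When the codegree is below $n/2$, finding such cycles is a problem of Caccetta--H\"aggkvist type, a connection already observed for graphs in~\cite{KL}. A proof of the conjecture along these lines would have to keep finding cycles which create new edges, and we have not been able to do this.

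\begin{thebibliography}{99}

\bibitem{DGH} P.~Diaconis, R.~Graham and S.~P.~Holmes, Statistical problems involving permutations with restricted positions, in \emph{State of the Art in Probability and Statistics}, IMS Lecture Notes Monogr. Ser. 36 (2001), 195--222.

\bibitem{DJM} M.~Dyer, M.~Jerrum and H.~M\"uller, On the switch Markov chain for perfect matchings, \emph{J. ACM} 64 (2017), Article 12.

\bibitem{HH} S.~Hajebi and P.~Haxell, Efficient reconfiguration of independent transversals, arXiv:2611.18474 (2026).

\bibitem{Han} J.~Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, \emph{Trans. Amer. Math. Soc.} 369 (2017), 5197--5218.

\bibitem{HT} J.~Han and A.~Treglown, The complexity of perfect matchings and packings in dense hypergraphs, \emph{J. Combin. Theory Ser. B} 141 (2020), 72--104.

\bibitem{KL} R.~J.~Kang and C.~Legrand-Duchesne, Dirac's theorem and the switch geometry of perfect matchings, arXiv:2604.17911 (2026).

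\bibitem{KKM} P.~Keevash, F.~Knox and R.~Mycroft, Polynomial-time perfect matchings in dense hypergraphs, \emph{Adv. Math.} 269 (2015), 265--334.

\bibitem{KM} P.~Keevash and R.~Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015), no.~1098.

\bibitem{KPS} P.~Kleer, V.~Patel and F.~Stroh, Switch-based Markov chains for sampling Hamiltonian cycles in dense graphs, \emph{Electron. J. Combin.} 27 (2020), P4.29.

\bibitem{LM} A.~Lo and K.~Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} 31 (2015), 679--712.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} 116 (2009), 613--636.

\end{thebibliography}

\end{document}
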